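\documentclass{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Clausius relation for active particles: \\ what is the temperature of self-propulsion?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An active particle receives energy from its propulsion force and loses
it to the solvent. Existing Clausius relations which treat the
propulsion as a bath involve temperatures or corrections that depend
on the potential or on the state of the system. For self-propulsion
modelled by an Ornstein-Uhlenbeck process, we show that the two energy
fluxes obey the original two-bath Clausius inequality, with the constant
temperature $T_*=\frac12[T_b+\sqrt{T_b(T_a+T_b)}]$ assigned to the
propulsion. Here $T_b$ is the solvent temperature and $T_a$ is the
active diffusivity times the friction. The inequality holds for
arbitrary interactions and driving speeds. It is also optimal: already
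for one particle in a plane, the supremum of the efficiency of cyclic
engines is exactly $1-T_b/T_*$. The same is true for planar active
Brownian particles. When thermal noise is negligible, we show that
periodic potentials, without any measurement, approach the whole
power-efficiency curve of an ideal feedback engine.
\end{abstract}

\maketitle

\section{Introduction}

Self-propelled particles can deliver work in an environment at uniform
temperature, by pushing asymmetric obstacles or by responding to a
cyclic deformation of their confinement~\cite{PFLCS,ECF,FC}. For an
ordinary engine, the Clausius inequality limits the performance of
every design in terms of the bath temperatures alone, and the limit can
be approached. These two properties give temperature its thermodynamic
meaning. It is natural to ask whether self-propulsion has a temperature
in this sense.

Puglisi and Marini Bettolo Marconi~\cite{PM} compared three definitions
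of heat and entropy production~\cite{FNCTVW,MKD,MPM} for particles
propelled by Gaussian coloured noise. Their main result is that one
definition, the ``active heat'' of Ref.~\cite{MPM}, satisfies an
inequality of the Clausius form, also with interactions and
time-dependent potentials. Thermal noise is neglected in that result,
and the temperature depends on the local curvature of the potential.

Later work has followed several directions. In harmonic traps, a second
law can be written with an effective temperature that depends on the
state or on the protocol~\cite{HSFK,Goerlich}. More general second laws
contain an additional information-theoretic term, which has to be
evaluated for each process~\cite{DBE,DPB,LDB}. The efficiency of
conversion of active work into useful work has been bounded through
power fluctuations~\cite{ECF,FC} and through the geometry of a given
cycle~\cite{LT}. To our knowledge, the only available bound on this
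efficiency that holds for all designs is unity~\cite{PFLCS}.

Here we obtain a Clausius relation whose temperatures are properties of
the baths only, and we prove that it cannot be improved. This determines
the maximal efficiency of an active engine at every value of the
activity. We also solve the finite-power problem in the athermal limit
considered in Ref.~\cite{PM}.

Section II defines the model and recalls the relations of
Ref.~\cite{PM}. Section III derives the new inequalities and describes
two engines that saturate them. The estimates for these engines are
proved in the Appendices.

\section{Heat and work: from the solvent to the active bath}

\subsection{Model and first law}

Let $x$ collect the $N$ Cartesian coordinates of one or more particles
in a periodic cubic box. With $k_B=1$, the dynamics is
\begin{subequations}\label{model}
\begin{align}
\gamma\,dx&=[f+F(x,t)]\,dt+\sqrt{2\gamma T_b}\,dB,\\
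\tau\,df&=-f\,dt+\sqrt{2\gamma T_a}\,dB',
\end{align}
\end{subequations}
where $B$ and $B'$ are independent Wiener processes. The propulsion $f$
is stationary, with Gaussian density $g(f)$, and $T_a/\gamma$ is the
active diffusivity. The force $F=-\nabla\phi+F_{nc}$ contains
interactions, external potentials and possibly a non-conservative load.
It is smooth in $x$ and piecewise smooth in $t$. It does not depend on
$f$, so there is no feedback.

Following stochastic energetics~\cite{Sekimoto}, the energies received
from the propulsion and from the solvent are the Stratonovich products
\begin{equation}
\delta q_a=f\circ dx,\qquad \delta q_b=-(f+F)\circ dx .
\end{equation}
The first is usually called active work. We treat it as heat from an
active bath, since the operator has no access to $f$. The work done on
the system is $\delta w=\partial_t\phi\,dt+F_{nc}\circ dx$, including
the energy change at sudden switches of $\phi$. The first law reads
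$d\phi=\delta w+\delta q_a+\delta q_b$. We denote the averages by $W$,
$Q_a$, $Q_b$, and set
\begin{equation}
A=\dot Q_a,\qquad J=-\dot Q_b .
\end{equation}

A \emph{cycle} is a time-periodic or constant force together with a
periodic steady state. Such a state always exists, and it is unique if
$T_b>0$. For cycles, all rates and brackets $\langle\cdot\rangle$
include an average over the period. The extracted power is then
$P=A-J$. If $P>0$ the cycle is an engine, with efficiency
$\eta=P/A$~\cite{PFLCS,ECF}.

\subsection{Known Clausius relations}

Two inequalities of the Clausius form appear in Ref.~\cite{PM}. The
first concerns the solvent alone and states that $J\ge0$ in a steady
state. For engines this is the bound $\eta\le1$. The second holds at
$T_b=0$ and reads, for a cycle in one dimension,
\begin{equation}\label{old}
\oint\left\langle\frac{\delta q_2}{\theta}\right\rangle\le0,\qquad
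\theta=\frac{T_a}{1+\tau\phi''/\gamma},
\end{equation}
with $\delta q_2=\dot x\circ(\gamma\tau\,d\dot x+\phi'dt+\tau\partial_t\phi'dt)$.

Two features prevent one from repeating Carnot's argument with
Eq.~\eqref{old}. The weight $1/\theta$ depends on the protocol and can
take any real value. Moreover, for a smooth cycle,
$\oint\langle\delta q_2\rangle=-W+\tau\oint\langle\dot x\,\partial_t\phi'\rangle dt$,
so this heat does not balance the mechanical work. We therefore look for
a relation between $Q_a$ and $Q_b$, which do balance it.

\section{Active particles: the optimal Clausius relation}

\subsection{Two heats and two temperatures}

Take $T_b>0$ and define
\begin{equation}\label{Tstar}
T_*=\frac{T_b+\sqrt{T_b(T_a+T_b)}}{2},\qquad
\eta_*=1-\frac{T_b}{T_*}
=\frac{\sqrt{T_a+T_b}-\sqrt{T_b}}{\sqrt{T_a+T_b}+\sqrt{T_b}} .
\end{equation}
Let $p(x,f,t)$ be the joint density and $n(x,t)$ the density of the
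positions. From $S_x=-\langle\ln n\rangle$ and
$S_{x|f}=-\langle\ln(p/g)\rangle$ we form
\begin{equation}
S=(1-\eta_*)S_x+\eta_*S_{x|f}.
\end{equation}
This is the Shannon entropy of the positions minus $\eta_*$ times their
mutual information with the propulsion. Our first result is that
\emph{for every force $F$ and at every time}
\begin{equation}\label{clausius}
dS-\frac{\delta Q_b}{T_b}-\frac{\delta Q_a}{T_*}\ge0 .
\end{equation}
\emph{In particular, every cycle obeys $Q_b/T_b+Q_a/T_*\le0$, and every
engine has $\eta\le\eta_*$.}

In all derivations we use units with $\gamma=\tau=T_a=1$. We write
$\epsilon=T_b/T_a$ and $\|\cdot\|^2=\langle|\cdot|^2\rangle$. The
Fokker-Planck equation is
\begin{equation}\label{fp}
\partial_tp=-\nabla_x\cdot(pv)+\nabla_f\cdot(p\xi),\qquad
v=f+F-\epsilon\nabla_x\ln p,\qquad \xi=\nabla_f\ln(p/g).
\end{equation}
Given the history of $f$, the variable $x-\int f\,dt$ is a
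non-degenerate diffusion on a torus with bounded drift. At positive
times the smooth function $p/g$ is therefore bounded above and below,
and integrations by parts produce no boundary terms. Averages at fixed
$x$ define the local polarization and velocity,
\begin{equation}\label{mu}
m=\langle f\rangle_x=\langle\xi\rangle_x,\qquad
u=\langle v\rangle_x=m+F-\epsilon\nabla\ln n .
\end{equation}
It follows that $\|m\|\le\|\xi\|$ and $\|v\|^2=\|u\|^2+\|v-u\|^2$.

The heat fluxes are $A=\langle f\cdot v\rangle$ and
$J=\langle(f+F)\cdot v\rangle$, so that $J-A=\langle F\cdot u\rangle$.
Equation~\eqref{fp} gives
$\dot S_{x|f}=-\langle v\cdot\nabla_x\ln p\rangle+\|\xi\|^2$ and
$\dot S_x=-\langle u\cdot\nabla\ln n\rangle$. Eliminating $F$ we get two
balances:
\begin{align}
J+\epsilon\dot S_{x|f}&=\|v\|^2+\epsilon\|\xi\|^2,\label{bal1}\\
J-A+\epsilon\dot S_x&=\|u\|^2-\langle m\cdot u\rangle.\label{bal2}
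\end{align}
The first is the known second law with information flow~\cite{AJM,HE}.
The second has no definite sign, and this is why engines exist. However,
a negative value requires a polarization $m$, which has a cost in the
first balance.

To compare the two effects, put
\begin{equation}
\alpha_*=\frac{T_b}{2T_*}=\sqrt{\epsilon(1+\epsilon)}-\epsilon,
\qquad\text{so that}\qquad \eta_*=1-2\alpha_*,\quad
\alpha_*^2=\epsilon\eta_* .
\end{equation}
Adding $\eta_*$ times Eq.~\eqref{bal1} to $2\alpha_*$ times
Eq.~\eqref{bal2} completes a square:
\begin{equation}\label{squares}
\epsilon\dot S+J-2\alpha_*A=\|u-\alpha_*m\|^2+\eta_*\|v-u\|^2
+\epsilon\eta_*\left(\|\xi\|^2-\|m\|^2\right).
\end{equation}
The three terms on the right are non-negative. Division by $\epsilon$
proves Eq.~\eqref{clausius}.

The temperature $T_*$ does not depend on the potential or on the number
of particles, and it depends on $\tau$ only through $T_a$. For weak
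activity $T_*\simeq T_b+T_a/4$. For strong activity
$T_*\simeq\frac12\sqrt{T_aT_b}$, far below $T_a$. As an example, no
engine with $T_a=8T_b$ converts more than half of the active input into
work. The expression for $\eta_*$ has the form familiar from linear
energy converters~\cite{KC}, although no linear response has been
assumed.

\subsection{The temperature cannot be lowered}\label{sharp}

Our second result is that \emph{for every $T_a,T_b,\tau>0$ and every
$N\ge2$,}
\begin{equation}\label{sup}
\sup\eta=\eta_* ,
\end{equation}
\emph{even if the supremum is restricted to cycles with $F_{nc}=0$.}
Hence, for any positive $T<T_*$, some cycle has $Q_b/T_b+Q_a/T>0$. No
other choice of entropy can give Eq.~\eqref{clausius} with a lower
positive temperature.

The design is suggested by Eq.~\eqref{squares}: polarization should be
created reversibly, and the particle should be carried with velocity
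$\alpha_*m$. We use two small traps that move in opposite directions
along neighbouring lanes. After passing each other, the traps are joined
for a while by a weakly populated channel. The particle equilibrates
between them and prefers the trap towards which $f$ points. At a small
separation $\ell$, the polarizations are $\pm\ell/(2\epsilon)$. The
channel is then cut, and each trap travels on with a decaying
polarization until it has passed its next partner. The second dimension
lets the traps pass without exchanging the particle.

Sorting particles by their propulsion is also the principle of the
obstacles of Ref.~\cite{PFLCS} and of active information
engines~\cite{MS,CC}. Here the position of the particle is the only
memory, and the sorting is reversible. Appendix~\ref{appA} gives the
potential explicitly, at a spatial scale $\lambda$ and with a relative
trap width $r$. It proves that, for $\lambda\to0$ followed by $r\to0$,
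\begin{equation}\label{limit}
P/\lambda^2\to\alpha_*(1-\alpha_*)\,\overline{\mu^2},\qquad
A/\lambda^2\to(\epsilon+\alpha_*)\,\overline{\mu^2},
\end{equation}
with a constant $\overline{\mu^2}>0$. Since
$\epsilon+\alpha_*=\alpha_*(1-\alpha_*)/\eta_*$, Eq.~\eqref{sup}
follows. As in a Carnot cycle, the power vanishes in the limit.

\subsection{Finite power}

The cyclic Clausius relation belongs to a family of bounds. \emph{For
every cycle and every $0\le\alpha\le1$,}
\begin{equation}\label{family}
2\alpha A-J\le\frac N\tau
\left[\alpha\sqrt{T_a+T_b}-(1-\alpha)\sqrt{T_b}\right]^2 .
\end{equation}
The right side vanishes at $\alpha=\alpha_*$. At $\alpha=1/2$ the bound
reads $P\le\eta_*NT_a/(4\tau)$.

To prove it, let
$G=\langle(f-m)\cdot(v-u)\rangle=A-\langle m\cdot u\rangle$. Over a
cycle, Eqs.~\eqref{bal2} and~\eqref{bal1} give
\begin{equation}
J=\|u\|^2+G,\qquad G=\|v-u\|^2+\epsilon\|\xi\|^2 .
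\end{equation}
Since $f-\xi=-\nabla_f\ln p$, integration by parts gives
$\langle(f-m)\cdot(f-\xi)\rangle=N$ and $\|f-\xi\|^2=N+\|\xi\|^2$. We
apply the Cauchy-Schwarz inequality to this average, which is the
Cram\'er-Rao argument, and also to the definition of $G$. With
$\|f-m\|^2=N-\|m\|^2$, the two inequalities add up to
\begin{equation}
G^2+\epsilon N^2\le(N-\|m\|^2)(G+\epsilon N).
\end{equation}
In terms of $\beta=\epsilon+G/N>0$, this says that
$\|m\|^2/N\le1+2\epsilon-\beta-\epsilon(1+\epsilon)/\beta$. Using
$2\alpha\langle m\cdot u\rangle-\|u\|^2\le\alpha^2\|m\|^2$, we find
\begin{align}
2\alpha A-J&\le\alpha^2\|m\|^2+(2\alpha-1)G\nonumber\\
&\le N\left[\alpha^2(1+\epsilon)+(1-\alpha)^2\epsilon
-(1-\alpha)^2\beta-\frac{\alpha^2\epsilon(1+\epsilon)}{\beta}\right].
\end{align}
The two subtracted terms sum to at least
$2\alpha(1-\alpha)\sqrt{\epsilon(1+\epsilon)}$, which proves
Eq.~\eqref{family} for $\epsilon>0$. For $\epsilon=0$ it follows from
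$J-2\alpha A+\alpha^2N=\|\dot x-\alpha f\|^2$.

\subsection{Neglecting thermal fluctuations}\label{athermal}

At $T_b=0$, the setting of Eq.~\eqref{old}, the bounds~\eqref{family}
reduce for an engine to $A^2\le JNT_a/\tau$, that is
\begin{equation}\label{parabola}
P\le\eta(1-\eta)\,\frac{NT_a}{\tau}.
\end{equation}
This inequality is elementary. It is saturated by a controller who
observes $f$ and applies the force $-\eta f$. The case $\eta=1/2$ is the
ideal feedback engine discussed by Cocconi, Knight and
Roberts~\cite{CKR}. One might expect a stricter law for a potential
fixed in advance. Our third result shows that there is none.

\emph{Fix $0<\alpha<1$. For every sufficiently small $\epsilon_0>0$
there is a time-periodic potential $\phi=\sum_i\varphi(x_i,t)$ such
that, for all $N\ge1$ and all $0\le T_b/T_a\le\epsilon_0$,}
\begin{equation}\label{rate}
0\le J-2\alpha A+\alpha^2\frac{NT_a}{\tau}
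\le C_\alpha\,\frac{NT_a}{\tau}\,
\epsilon_0^{1/3}\ln^3\frac1{\epsilon_0}.
\end{equation}
In our units the middle expression equals $(J-A^2/N)+N(A/N-\alpha)^2$.
Both terms are non-negative, because $A^2\le N\|v\|^2\le NJ$. Thus
$A/N\to\alpha$ and $J/N\to\alpha^2$ as $\epsilon_0\to0$, and every point
of the curve~\eqref{parabola} is approached, already in one dimension.

The engine is a flashing potential. The particle is collected at a
lattice site and released for a short time, so that its displacement
records $f$. It is then caught by one of many narrow wells and carried
with a velocity close to $\alpha f$. On a line, wells with different
velocities must cross. The potential is switched off briefly at each
crossing, and the propulsion itself takes the particle back to the
correct well. Appendix~\ref{appB} contains the proof.

\subsection{Obstacles, modulated activity and active Brownian particles}

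Passive coordinates in contact with the same solvent can be included in
$x$. A coordinate with friction $\gamma'$ adds the non-negative terms
$\gamma'\|v'\|^2$ and $\gamma'\|u'\|^2$ to the right sides of
Eqs.~\eqref{bal1} and~\eqref{bal2}. Hence Eq.~\eqref{clausius} also
covers autonomous engines with a loaded obstacle.

The propulsion can also be multiplied by a prescribed function of time.
Combine the two balances with fixed weights $1-2\alpha$ and $2\alpha$.
The result is non-negative whenever $\alpha^2T_a(t)\le(1-2\alpha)T_b$.
Equation~\eqref{clausius} therefore holds with $T_*$ and $\eta_*$
evaluated at the largest value of $T_a$.

Finally, \emph{Eqs.~\eqref{clausius} and~\eqref{sup} hold for active
Brownian particles in the plane}, with speed $v_0$, rotational
diffusivity $1/\tau$, no torques, and $T_a=\gamma v_0^2\tau/2$. In our
units each particle has $f=\sqrt2(\cos\vartheta,\sin\vartheta)$. Both
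balances hold with $g$ uniform and $\xi=\nabla_\vartheta\ln p$, so for
Eq.~\eqref{clausius} we only need $\|m\|\le\|\xi\|$. Let $\psi$ be the
density of the angle of particle $i$ at fixed $x$, relative to the
uniform measure, and let $m_i$ be its polarization. Then
\begin{equation}
\frac12\langle\xi_i^2\rangle_x\ge\frac12\int\frac{\psi'^2}{\psi}
\ge\int\psi\ln\psi\ge|m_i|^2-\ln I_0(\sqrt2|m_i|)\ge\frac12|m_i|^2 .
\end{equation}
The four steps are Jensen's inequality, the logarithmic Sobolev
inequality on the circle~\cite{Weissler}, the variational formula for
relative entropy, and the Bessel bound $I_0(z)\le e^{z^2/4}$. Summing
over particles gives the claim. Optimality is checked at the end of
Appendix~\ref{appA}.

\section{Conclusions}

At a given solvent temperature, self-propulsion has a temperature in the
sense of Carnot. With the value $T_*$ of Eq.~\eqref{Tstar}, the
Clausius inequality holds for the two heats of the first law, without
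additional terms. In two or more dimensions it fails for every smaller
positive value. This complements Eq.~\eqref{old}, which measures the
irreversibility of the athermal trajectories. The prediction
$\eta\le\eta_*$ could be tested in optical traps where the coloured
force is synthesized~\cite{Goerlich}, since $\delta q_a$ is then known
along each trajectory.

Our engines are limiting constructions with very fine spatial structure,
and $Q_a$ does not include the chemical cost of maintaining the
propulsion. Two questions remain open. We have not determined the
optimal temperature for $N=1$. Nor have we found the exact maximal power
at $T_b>0$: its relative distance from $NT_a/(4\tau)$ lies between
orders $\epsilon^{1/2}$ and $\epsilon^{1/3}\ln^3(1/\epsilon)$.

\appendix

\section{The engine of maximal efficiency}\label{appA}

Here we prove Eq.~\eqref{limit}. We fix $\epsilon>0$, write
$\alpha=\alpha_*$, and first take $N=2$. The symbol $o(1)$ refers to
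$\lambda\to0$ at fixed small $r$. The constants $C$, and those in
$O(\cdot)$, do not depend on $r$ or $\lambda$, while $C_r$ may depend on
$r$. An overbar denotes a time average.

\subsection{Protocol}

Let $\mu_0=\alpha/[2(\alpha+\epsilon)]$, and define a function $\mu(t)$
of period $t_2$ in two stages. During the \emph{contact} stage $[0,t_1]$
it grows from $\mu_0$ to $1$, with $\dot\mu=\alpha\mu/\epsilon$. During
the \emph{flight} stage $[t_1,t_2]$ it returns to $\mu_0$, with
$\dot\mu=-\mu$. Put
\begin{equation}
\dot z=\alpha\mu,\qquad z(0)=\epsilon\mu_0,\qquad
y=z-\epsilon\mu,\qquad a=2\epsilon+\alpha .
\end{equation}
In flight $\dot y=(\alpha+\epsilon)\mu$, and $y$ advances by $a/2$. In
contact $y$ is constant and $2y\in a\mathbb Z$. Let $h(t)$ be continuous
with period $t_2$, equal to $0$ on $[r,t_1-r]$ and to $2r$ in flight,
and linear in between. Set $Z=(z,h)$.

We use the variable $X=x/\lambda$ on a torus of side $a$, with
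$\lambda a$ dividing the side of the box. A trap has the profile
$\nu=(1-r)\nu^c+r\nu^h$, made of two smooth probability densities. The
core $\nu^c$ is even in each variable and supported in $[-r/2,r/2]^2$.
The halo $\nu^h$ is a product of two shifted and rescaled bumps
$\exp[-1/(1-s^2)]$, positive exactly on
$(-\epsilon-r,r)\times(-r,r)$. The halo is uniformly log-concave, so it
satisfies a Poincar\'e inequality~\cite{BL}. So does $\nu$, because
$\nu/\nu^h$ is bounded above and below.

Define
\begin{equation}
\nu_\pm=\nu(\pm X-Z),\qquad n_0=\frac{\nu_++\nu_-}{2},\qquad
\hat n=n_0+\lambda^4,\qquad \phi=-\epsilon\ln\hat n .
\end{equation}
The potential has period $2t_2$. The field
$V=\dot Z(\nu_+-\nu_-)/(2\hat n)$ satisfies $|V|\le C$ and
$\partial_t\hat n+\nabla\cdot(\hat nV)=0$. From now on gradients and
densities refer to $X$.

We also need a test field. Let $U(X)$ be smooth, periodic, and equal to
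$X$ for $|X_1|\le\epsilon+r$, $|X_2|\le3r$. Let $\chi(X_2)$ be smooth,
periodic, and equal to $1$ on $[r,3r]$ and to $0$ on $[-3r,-r]$. With
$e_1=(1,0)$, put
\begin{equation}
Y=\chi\,U(X-ye_1)+(1-\chi)\,U(X+ye_1),\qquad M=Y/\epsilon .
\end{equation}
In contact the two translates of $U$ coincide. In flight the traps lie
in the strips $\pm X_2\in[r,3r]$. On the set $\Omega=\{n_0>0\}$,
therefore, $\nabla Y$ is the identity and $|Y|+|\partial_tY|\le C$.

\subsection{A priori bounds}

Write $m=\lambda\mathsf m$, $u=\lambda\mathsf u$ and
$(A,J,P)=\lambda^2(\mathsf A,\mathsf J,\mathsf P)$. Equation~\eqref{mu}
becomes $\epsilon\nabla\ln(n/\hat n)=\lambda^2(\mathsf m-\mathsf u)$.
In the periodic steady state,
\begin{align}
\|\mathsf u\|^2+\epsilon\|\mathsf m\|^2
&\le\lambda^{-2}(\|v\|^2+\epsilon\|\xi\|^2)
=\mathsf J=\mathsf A-\mathsf P,\label{A1}\\
\mathsf P&=\langle V\cdot(\mathsf m-\mathsf u)\rangle,\label{A2}\\
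\mathsf A&=\langle\mathsf m\cdot(Y-\partial_tY)\rangle+E.\label{A3}
\end{align}
The first line is Eq.~\eqref{bal1}. The second follows from
$P=-\langle\partial_t\phi\rangle
=\epsilon\,\overline{\int\hat nV\cdot\nabla(n/\hat n)}$. The third
expresses the periodicity of the mean of $f\cdot Y$, with
$E=\lambda^{-2}\langle f\cdot[v-(v\cdot\nabla)Y]\rangle$. The integrand
of $E$ vanishes on $\Omega$. Let $\Pi$ be the time-averaged probability
of being outside $\Omega$. Since $f$ has a finite eighth moment,
H\"older's inequality gives
$|E|\le C_r\lambda^{-1}\mathsf J^{1/2}\Pi^{3/8}$.

The function $k=\sqrt{n/\hat n}$ satisfies
\begin{equation}\label{A4}
\overline{\int\hat n|\nabla k|^2}
=\frac{\lambda^4}{4\epsilon^2}\|\mathsf m-\mathsf u\|^2
\le C\lambda^4\mathsf J .
\end{equation}
The steady state is unique, hence invariant under $(X,f)\to(-X,-f)$.
Thus $k_0(t)=\int\nu_\pm k$ is the same for both signs, and
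$k_0^2\le2$. Since $\hat n\ge\lambda^4$, Eq.~\eqref{A4} and the
Poincar\'e inequality on the torus give
$\overline{\int k^2}\le C_r(1+\mathsf J)$. Therefore
\begin{equation}
\Pi\le C_r\lambda^4(1+\mathsf J),\qquad
|E|\le C_r\lambda^{1/2}(1+\mathsf J)^{7/8}.
\end{equation}
Equations~\eqref{A1}--\eqref{A3} imply
$\mathsf J\le C\mathsf J^{1/2}+|E|$. It follows that $\mathsf J\le C$
for small $\lambda$, and that $E$, $\Pi$, $\|v\|$ and $\|\xi\|$ are
$o(1)$.

The Poincar\'e inequality for $\nu$ and Eq.~\eqref{A4} now give
$\overline{\int n_0(k-k_0)^2}=o(1)$. Since $n=n_0k^2+\lambda^4k^2$ is
normalized, $n\to n_0$ in $L^1$ over space and time. Averages of bounded
functions of $(X,t)$ may thus be computed with $n$, $n_0$ or $\hat n$,
up to $o(1)$.

\subsection{Polarization and velocity}

Test the continuity equations for $(n,\mathsf u)$ and $(\hat n,V)$
against $|Y|^2/2$. This gives
$\langle Y\cdot(\partial_tY+\mathsf u)\rangle=o(1)$ and
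$\langle Y\cdot(\partial_tY+V)\rangle=o(1)$. With
$\mathcal R=Y+\partial_tY+V$, we obtain
\begin{equation}\label{A5}
\langle M\cdot(\mathsf u-V)\rangle=o(1),\qquad
\langle M\cdot\mathcal R\rangle=\epsilon\|M\|^2+o(1).
\end{equation}

Next we use the channel. At times when $h=0$, put
\begin{equation}
\sigma=\frac{(\alpha+\epsilon)\mu\,(\nu^c_+-\nu^c_-)}{2\hat n},\qquad
b=\frac1{\hat n}\int_{y-a/2}^{X_1}\hat n\sigma\,dX_1' ,
\end{equation}
where $\nu^c_\pm=\nu^c(\pm X-Z)$. At other times put $\sigma=b=0$. The
function $b$ is supported in $|X_1-y|\le\epsilon\mu+r/2$,
$|X_2|\le r/2$. The halos bound $n_0$ from below on this set, so
$|b|\le C_r$. Since $v=f-(\epsilon/\lambda)\nabla\ln(p/\hat n)$,
integration by parts in $X_1$ gives
\begin{equation}\label{A6}
\epsilon\langle\mathsf m_1\sigma\rangle
=\langle bf_1(v_1-f_1)\rangle=-\langle b\rangle+o(1).
\end{equation}
Here we used $\langle b(f_1^2-1)\rangle=\langle bf_1\xi_1\rangle=o(1)$.
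We also have
$\epsilon\langle M_1\sigma\rangle
=\overline{\int Y_1\partial_1(\hat nb)}+o(1)=-\langle b\rangle+o(1)$.
Hence
\begin{equation}\label{A7}
\langle(\mathsf m-M)\cdot\sigma e_1\rangle=o(1).
\end{equation}

Equations~\eqref{A1}--\eqref{A3} give
$\|\mathsf u\|^2+\epsilon\|\mathsf m\|^2\le
\langle\mathsf m\cdot(2Y-\mathcal R)\rangle
+\langle V\cdot\mathsf u\rangle+o(1)$. By Eqs.~\eqref{A5}
and~\eqref{A7}, this can be rewritten as
\begin{equation}\label{A8}
\|\mathsf u-V\|^2+\epsilon\|\mathsf m-M\|^2\le
-\langle(\mathsf m-M)\cdot(\mathcal R-\sigma e_1)\rangle
-\langle(\mathsf u-V)\cdot(V-\alpha M)\rangle+o(1).
\end{equation}

The fields $M$, $V$, $\mathcal R$ and $\sigma$ are bounded by $C$ on
$\Omega$. The halos, and the times when $h$ varies, have weight $O(r)$.
The two cores are disjoint, and the integral of $|2\hat n-\nu^c_\pm|$
over the core $\pm$ is $O(r)+o(1)$. Up to errors $O(r)+o(1)$ in
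$L^1(n_0)$, the values on that core are therefore
\begin{equation}
M=\pm\mu e_1,\qquad V=\pm\alpha\mu e_1,\qquad
\mathcal R=\pm[(\alpha+\epsilon)\mu-\dot y]e_1=\sigma e_1 .
\end{equation}
The last equality holds both in contact and in flight. Consequently
$\|\mathcal R-\sigma e_1\|$ and $\|V-\alpha M\|$ are $O(\sqrt r)+o(1)$.
By Eq.~\eqref{A8}, so are $\|\mathsf u-V\|$ and $\|\mathsf m-M\|$. To
this accuracy, Eqs.~\eqref{A2}, \eqref{A3} and~\eqref{A5} give
\begin{equation}
\mathsf P=\langle V\cdot(M-V)\rangle=\alpha(1-\alpha)\overline{\mu^2},
\qquad
\mathsf A=\epsilon\|M\|^2+\langle M\cdot V\rangle
=(\epsilon+\alpha)\overline{\mu^2},
\end{equation}
which is Eq.~\eqref{limit}.

Two cases remain.
\begin{itemize}
\item If $N>2$, hold each extra coordinate in the static potential
$-\epsilon\ln[\nu_1(x_i/\lambda')+\lambda'^4]$, where $\nu_1$ is a
narrow one-dimensional bump. The a priori bounds apply with $V=0$ and
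with $Y=X$ on the bump. Such a coordinate contributes $P=0$ and
$A=J=O(\lambda'^2)$, which is negligible for $\lambda'\ll\lambda$.

\item For an active Brownian particle, $f$ is bounded and symmetric, its
mean drift is $-f$, and $\|m\|\le\|\xi\|$. The only step that changes is
the one after Eq.~\eqref{A6}, which becomes
$\langle b(f_1^2-1)\rangle=-\frac12\langle b\,\xi\sin2\vartheta\rangle=o(1)$.
Several non-interacting particles in the same potential have the same
efficiency as one.
\end{itemize}

\section{The flashing engine}\label{appB}

Here we prove the upper bound in Eq.~\eqref{rate}. The coordinates
decouple, so we take $N=1$ and follow $x$ on the real line. Constants
may depend on $\alpha$.

\subsection{Protocol}

For small $\kappa$, let $L=\ln(1/\kappa)$, $H=\lceil L/\kappa\rceil$,
$R=\kappa H$ and $K=40R$. Set
\begin{equation}
\Delta=\frac{\kappa^2}{L^2},\qquad a=\kappa\Delta,\qquad
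s=\frac{\kappa^4}{L^5},\qquad\rho=\frac{\kappa^6}{L^7}.
\end{equation}
We show that $J-2\alpha A+\alpha^2=O(\kappa^2)$ whenever
$0\le\epsilon\le\kappa^6/L^9$. Equation~\eqref{rate} follows by choosing
$\kappa^6/L^9$ between $\epsilon_0$ and $2\epsilon_0$, with $a$ dividing
the side of the box.

A clock $\omega(t)$ advances by one in each cycle, with $\omega(0)=0$.
The wells are located at $a(l+j\omega)$, with $l\in\mathbb Z$ and labels
$|j|\le H$. They meet only when $\omega$ is a reduced fraction with
denominator $q\le2H$. They then lie on the \emph{nodes}
$(a/q)\mathbb Z$, and the labels at one node differ by multiples of $q$.
Each such fraction is followed by two strokes.
\begin{itemize}
\item In the \emph{dark} stroke, of duration $s_q=s/q^2$, we set
$\varphi=0$ and $\dot\omega=1/\Delta$. Well $j$ has velocity $\kappa j$.

\item In the \emph{lit} stroke $\dot\omega=\alpha/\Delta$, until the
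next fraction, whose denominator we call $q'$. Well $j$ has velocity
$\alpha\kappa j$. The potential $\varphi$ is $K$ times the distance to
the nearest well, convolved with a smooth even probability density. This
density is supported in $[-3\rho,3\rho]$ and equals $1/(5\rho)$ on
$[-2\rho,2\rho]$.
\end{itemize}
Consecutive fractions differ by at least $1/(qq')\gg s_q/\Delta$. A lit
stroke thus lasts at least $\Delta/(2qq')\ge a/[4R\min(q,q')]$, which is
much longer than $s_q+s_{q'}$. The total dark time $t_d$ and the period
$t_c$ satisfy
\begin{equation}\label{B1}
t_d\le s\sum_{q\le2H}\frac1q\le CsL,\qquad
t_c=t_d+\frac{\Delta-t_d}{\alpha},\qquad
\frac{L^2t_d}{t_c}=O(\kappa^2).
\end{equation}

When the potential is switched on, all gaps between adjacent wells are
at least $q\kappa s_q\ge\rho L/4$. During the lit stroke each gap is
affine in time, and its final width is either zero or at least $a/q'$.
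In the second case we call it \emph{open}; it then exceeds $20\rho$
throughout the stroke. In the first case it closes at speed at least
$\alpha\kappa q'$, so it exceeds $20\rho$ except during the final time
$s_{q'}$. In a gap $(z,z')$ of width at least $20\rho$ and midpoint
$\bar z$,
\begin{equation}\label{B2}
\varphi'\ge\frac{2K}5=16R\quad\text{on }[z+3\rho,\bar z-\rho],\qquad
\varphi''=-\frac{2K}{5\rho}\quad\text{on }[\bar z-2\rho,\bar z+2\rho].
\end{equation}

\subsection{Typical trajectories}

In any periodic steady state, let $\mathcal G$ be the event that the
following conditions hold on $[-t_c,t_c]$:
\begin{enumerate}
\item $|f_0|\le R/2$ and $|f_t-f_0|\le\kappa/100$.
\item $\sqrt{2\epsilon}\,|B_t-B_{t'}|<\rho+|t-t'|$ for all $t,t'$.
\item The thermal displacement over each dark stroke is at most
$q\kappa s_q/100$.
\item In the last lit stroke before $t=0$ and in the first one after it,
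the particle does not spend the whole initial time $s$ within $2\rho$ of
the midpoint of an open gap.
\end{enumerate}

The probability that $\mathcal G$ fails is smaller than any power of
$\kappa$. For conditions 1 and 3 this follows from Gaussian tail bounds,
because $R^2$, $\kappa^2/t_c$ and $\kappa^2s/\epsilon$ are at least of
order $L^2$. For condition 2, divide time into pieces of length
$\rho/4$. The thermal oscillation on one piece exceeds $\rho/4$ with
probability at most $Ce^{-\rho/(C\epsilon)}\le Ce^{-L^2/C}$. The numbers
of pieces and of strokes are polynomial in $1/\kappa$.

For condition 4, fix the propulsion and the thermal increments during
the lit stroke. By Eq.~\eqref{B2}, two trajectories that stay near the
same midpoint for a time $s$ separate by a factor
$e^{2Ks/(5\rho)}\ge e^{1/\kappa^2}$. The offending initial positions
thus have measure at most $4\rho(2H+1)e^{-1/\kappa^2}$ per spatial
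period. Condition also on the state at the start of the preceding dark
stroke. The position at its end is then Gaussian with variance at least
$s_q^3/C$, since it contains the integral of an Ornstein-Uhlenbeck
bridge. Its density modulo $a$ is bounded by a power of $1/\kappa$, and
the claim follows.

On $\mathcal G$ we have a trapping estimate. Suppose that, within a lit
stroke, a gap $(z,z')$ has width at least $20\rho$ during $[t',t]$, and
that $x_{t'}\le\bar z_{t'}-2\rho$. Then
\begin{equation}\label{B3}
x_t-z_t\le\max\{4\rho,\;x_{t'}-z_{t'}+\rho-10R(t-t')\}.
\end{equation}
Indeed, in the first interval of Eq.~\eqref{B2} the drift relative to
$z$ or $\bar z$ is at most $-14R$. Condition 2 then prevents a passage
from $\bar z-2\rho$ to $\bar z-\rho$. Integrating from the last time at
which $x-z\le3\rho$, or from $t'$ if there is none, gives
Eq.~\eqref{B3}. The mirror statement holds as well.

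We now follow the particle on $\mathcal G$.
\begin{itemize}
\item The last lit stroke before $t=0$ lasts at least $a/(4R)$. Within a
time $s$, the particle is at least $2\rho$ away from the midpoints of
all open gaps. The wells between two consecutive open gaps merge at the
end of the stroke. Applying Eq.~\eqref{B3} on both sides, with initial
distance at most $a$, shows that $x_0$ is within $4\rho$ of a point of
$a\mathbb Z$. We take this point as the origin.

\item After the first dark stroke, $|x_s-sf_0|\le\kappa s/20$. The
nearby wells are at $\kappa js$, and their gaps are open. By condition 4
and Eq.~\eqref{B3}, within a further time $2s$ the particle comes within
$4\rho$ of a well $j$, and it stays there for the rest of the stroke.
This well satisfies $|x_s-\kappa js|\le\kappa s/2+2\rho$, so that
\begin{equation}\label{B4}
|\kappa j-f_0|\le0.6\,\kappa .
\end{equation}

\item All later dark strokes of the cycle have $q\ge2$. If the particle
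starts one within $4\rho$ of well $j$, it ends it within
\begin{equation}
4\rho+0.61\,\kappa s_q+q\kappa s_q/100\le q\kappa s_q/3
\end{equation}
of that well, hence at least $2\rho$ inside the adjacent midpoints.
Equation~\eqref{B3} for the adjacent gaps keeps it within $4\rho$ of
well $j$ during the lit stroke, except for the initial time $s_q$ and
the final time $s_{q'}$. Equation~\eqref{B3} for the nearest open gaps
shows that it is also within $4\rho$ of well $j$ at the end of the
stroke. By induction, it follows the same well for the whole cycle.
\end{itemize}

\subsection{Heat and work}

Put $c=\alpha\kappa j$ on $\mathcal G$ and $c=\alpha f_0$ otherwise. By
Eq.~\eqref{B4}, $|c-\alpha f_0|\le\kappa$ always. On $\mathcal G$,
\begin{equation}\label{B5}
x_{t_c}-x_0=aj+O(\rho)=ct_c+O(Lt_d).
\end{equation}
Outside a set of times of length $O(t_d)$, the particle feels only its
own rigidly moving well, and there $\partial_t\varphi=-c\varphi'$. At
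the remaining times, between switches, both sides are bounded by $KR$.
Each of the two switches around a dark stroke changes the energy by at
most $2KRs_q$. The work per cycle on $\mathcal G$ is therefore
\begin{equation}
w=-c\int_0^{t_c}\varphi'\,dt+O(L^2t_d).
\end{equation}
Outside $\mathcal G$, $|w|$ is bounded by a power of $1/\kappa$, and so
are the fourth moments of $f$, $c$ and $x_t-x_0$. This event contributes
negligibly to the averages below.

Eliminate $\int\varphi'dt$ with the equation of motion. The thermal
term contributes at most $R\sqrt{2\epsilon/t_c}=O(\kappa^2)$ to the
power. Equations~\eqref{B1} and~\eqref{B5} then give
\begin{equation}
P=\frac1{t_c}\int_0^{t_c}\mathbb E[c(f_t-c)]\,dt+O(\kappa^2),
\end{equation}
where $\mathbb E$ is the average over trajectories. For the active
input, integration by parts gives
\begin{equation}
At_c=\mathbb E[f_{t_c}(x_{t_c}-x_0)]
+\int_0^{t_c}\mathbb E[f_t(x_t-x_0)]\,dt .
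\end{equation}
The last integrand is $O(Lt_c)=O(\kappa^2)$, because $|\varphi'|\le K$.
Hence $A=\mathbb E[cf_{t_c}]+O(\kappa^2)$.

Finally, for $0\le t\le t_c$ we have
$\mathbb E[c(f_t-f_0)]=\alpha(e^{-t}-1)+O(\kappa\sqrt t)=O(\kappa^2)$.
Thus $A=\mathbb E[cf_0]+O(\kappa^2)$ and
$J=A-P=\mathbb E[c^2]+O(\kappa^2)$. We conclude that
\begin{equation}
J-2\alpha A+\alpha^2=\mathbb E[(c-\alpha f_0)^2]+O(\kappa^2)=O(\kappa^2),
\end{equation}
which proves Eq.~\eqref{rate}.

\end{document}
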